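\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\t{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\RR{\mathcal{R}}
\def\HH{\mathcal{H}}
\def\z{\mathcal{Z}}
\def\ee{\mathcal{E}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\wh{\widehat}
\def\ov{\overline}
\def\one{\mathbf{1}}
\def\dist{\mathrm{dist}}
\def\supp{\mathrm{supp}\,}
\def\rem{\noindent{\bf Remark. }}

\title{The zeros of the local time of Brownian motion\\ indexed by the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in dimensions two and three, the local time of Brownian motion indexed by the Brownian tree is positive at every interior point of the range, and is even bounded below by a power of the distance to the complement of the range. The same holds for super-Brownian motion, which settles a question left open by Hong, Mytnik and Perkins. As an application, we find the largest possible multiplicity of a boundary point of the range: it is two in the plane and five in space.
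\end{abstract}

\section{Introduction}
\label{intro}

The aim of this article is to determine where the local time of Brownian motion indexed by the Brownian tree vanishes, in dimension $d=2$ or $3$. Le Gall and Riera \cite{LGR} study the one-dimensional local time through a branching process made of exit measures of the Brownian snake. They use this process to obtain exact distributions at one point. We use exit measures in higher dimensions to obtain bounds that are strong enough to hold at all points simultaneously.

We begin with the setting. Let $\t_\zeta$ be the compact $\R$-tree coded by an excursion $(\zeta_s)_{0\leq s\leq\sigma}$ distributed according to the It\^o measure. Given $\t_\zeta$, let $(V_a)_{a\in\t_\zeta}$ be the $\R^d$-valued process that vanishes at the root and moves like Brownian motion along the branches of the tree. These objects are defined under a $\sigma$-finite measure $\N_0$ by means of the Brownian snake, as recalled in Section \ref{preli}. The range $\RR=\{V_a:a\in\t_\zeta\}$ is the support of the occupation measure $\Theta$, which is the image under $V$ of the volume measure of the tree. By the work of Sugitani \cite{Sug}, $\Theta$ has a continuous density $(\LL^x)_{x\in\R^d}$ when $d\leq 3$, and $\LL^x$ is called the local time at $x$. A Poisson superposition of copies of $V$ gives the range and the total local time of super-Brownian motion.

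There are two natural candidates for the boundary of the region occupied by the process, namely $\partial\RR$ and
$$F=\partial\{x:\LL^x>0\}.$$
One has $\partial\RR\subset F$, and the points of $F\backslash\partial\RR$ are the zeros of $\LL$ that lie in the interior of $\RR$. An isolated zero would be such a point. Mytnik and Perkins \cite{MP} proved that $\{\LL>0\}$ is an interval when $d=1$, so that the two boundaries agree in that case. For $d=2,3$, they showed that the Hausdorff dimension of $F$ is at most $d+2-p$, with equality with positive probability, where
\begin{equation}
\label{defp}
p=2\sqrt{2}\quad\hbox{if }d=2,\qquad\qquad p=\frac{1+\sqrt{17}}{2}\quad\hbox{if }d=3.
\end{equation}
Hong, Mytnik and Perkins \cite{HMP} then proved that $\partial\RR$ has this dimension almost surely, in every open set that it meets, and Hong \cite{Hong} constructed a natural measure carried by $\partial\RR$. The papers \cite{MP,HMP} leave open whether $F=\partial\RR$ for $d=2,3$, and in particular whether $\LL$ has isolated zeros. To our knowledge, this question has not been answered since.

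Our main result (Theorem \ref{main}) answers it in a quantitative form. There is an exponent $\kappa<\infty$ such that, $\N_0$ a.e., for some random $c>0$,
\begin{equation}
\label{loja}
\LL^x\geq c\,\dist(x,\RR^c)^\kappa\qquad\hbox{for every }x\in\R^d.
\end{equation}
Hence $\{\LL>0\}$ is exactly the interior of $\RR$, we have $F=\partial\RR$, and no zero is isolated. These statements also hold for super-Brownian motion away from the support of its initial value (Corollary \ref{coro}). They are derived from a polynomial bound on the probability that a ball is covered by the range although the local time is small somewhere in its central part (Theorem \ref{tail}). We do not know the best value of $\kappa$.

Once the points of $\partial\RR$ are known to be the zeros of $\LL$ in $\RR$, one can describe how they are reached by the tree. We prove in Theorem \ref{multi} that a point of $\partial\RR$ is visited only by leaves of $\t_\zeta$, that it is visited at most twice if $d=2$ and at most five times if $d=3$, and that these bounds are attained.

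Let us comment on the proofs. In \cite{LGR}, the local time at $0$ is identified with the total progeny of a branching process, whose generations are exit measures and whose time parameter records how much a path has already visited $0$. Distributions are then obtained by giving a weight to each excursion and computing the expected product of the weights. Points are polar for Brownian motion when $d\geq 2$, so that this representation, like its extension in \cite{RRO}, is not available. We work with the exit measures from a small ball. We index generations by the radius of the ball, as is done in \cite{HMP}, and also by the number of visits to a fixed ball, which is the analog of the indexing in \cite{LGR}. Our weights express that the local time nearly vanishes in the ball. They produce an inverse square killing rate, as in \cite{MP}. We deduce that, around any zero of $\LL$, there are many scales at which the exit mass is moderate and no path entering the ball subsequently travels far away.

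At such a scale, one can open a hole in the range at a bounded cost, without changing the range at larger distances. If the range had no hole in a given region before this operation, then the size and the position of the new hole reveal where the operation was performed. The modified configurations are therefore essentially disjoint, and their probabilities are summable. This second step is reminiscent of finite energy arguments in percolation \cite{BK}, and the way we turn summability into a polynomial rate is a form of the hole-filling trick of Widman \cite{Wid}.

The plan is as follows. Section \ref{preli} collects what we need about the Brownian snake and its local times. Section \ref{secexit} studies the exit measures from small balls, and ends with the multiscale estimate of Proposition \ref{badscales}. The bound \eqref{loja} is proved in Section \ref{seczero}, and Section \ref{secmulti} deals with multiple points of the boundary.

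\section{Preliminaries}
\label{preli}

From now on, $d\in\{2,3\}$. We write $B(x,r)$ and $\ov B(x,r)$ for open and closed balls. Unless otherwise indicated, $C$ is a finite constant that depends only on $d$ and may change from line to line.

\subsection{The Brownian snake}

The facts recalled here can be found in \cite[Chapters IV and V]{Zurich}, except for the special Markov property, for which we refer to \cite{LG95} and to the appendix of \cite{subor}. Let $\xi$ be a Brownian motion in $\R^d$, started from $x$ under $\Pi_x$. Under the excursion measure $\N_x$, the Brownian snake is a continuous path-valued process $\omega=(W_s)_{0\leq s\leq\sigma}$. The lifetimes $\zeta_s$ of the paths $W_s$ form an It\^o excursion, normalized by $\N_x(\sup\zeta>\ve)=1/(2\ve)$. Given $\zeta$, each $W_s$ is a Brownian path started from $x$, and two paths $W_s,W_{s'}$ agree up to time $\min_{[s,s']}\zeta$ and then evolve independently. If $a\in\t_\zeta$ is the point coded by $s$, then $V_a=\wh W_s:=W_s(\zeta_s)$, and $W_s$ lists the values of $V$ along the ancestral line of $a$. The measure $\Theta$ is the image of Lebesgue measure on $[0,\sigma]$ under $s\mapsto \wh W_s$.

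Multiplying space by $r$, lifetimes by $r^2$ and the parameter $s$ by $r^4$ maps $\N_x$ to $r^2\N_{rx}$. There is a constant $c_0<\infty$ such that
\begin{equation}
\label{far}
\N_x\big(\RR\not\subset B(x,r)\big)=c_0\,r^{-2}.
\end{equation}

By a domain, we always mean an open ball, an open spherical annulus, or the complement of a closed ball. Let $O$ be a domain containing $x$, and let $\tau_O(W_s)$ be the first exit time of $W_s$ from $O$. The exit measure $\z_O$ is a finite measure on $\RR\cap\partial O$, which satisfies, for $\varphi$ continuous,
\begin{equation}
\label{approx}
\langle\z_O,\varphi\rangle=\lim_{\ve\to0}\frac1\ve\int_0^\sigma\dd s\,\one_{\{\tau_O(W_s)<\zeta_s<\tau_O(W_s)+\ve\}}\,\varphi\big(W_s(\tau_O(W_s))\big).
\end{equation}
Its mass is multiplied by $r^2$ under the preceding scaling, and $\N_x(\langle\z_O,1\rangle)=\Pi_x(\xi\hbox{ exits }O)\leq 1$. If $\varphi\geq0$ is continuous on $\partial O$, the function $u(x)=\N_x(1-\exp(-\langle\z_O,\varphi\rangle))$ is of class $C^2$ in $O$, extends continuously to $\ov O$, and solves
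\begin{equation}
\label{pde}
\Delta u=4u^2\ \hbox{ in }O,\qquad u=\varphi\ \hbox{ on }\partial O.
\end{equation}
We combine \eqref{pde} with the maximum principle in the following elementary form. Let $f$ be continuous on $\ov O$ and $C^2$ in $O$, with $f\leq 0$ on $\partial O$, and $\limsup_{|x|\to\infty}f(x)\leq0$ if $O$ is unbounded. If $\Delta f>0$ wherever $f>0$, then $f\leq 0$.

On each connected component of $\{s:\tau_O(W_s)<\zeta_s\}$, the portions of the paths after their exit time form a new snake trajectory, started from a point of $\partial O$. These trajectories $(\omega^i)_{i\in I}$ are the excursions outside $O$. Removing these time intervals leaves a snake trajectory whose paths are the paths $W_s$ stopped at $\tau_O(W_s)$. The $\sigma$-field $\ee_O$ that it generates increases with $O$, and $\z_O$ is $\ee_O$-measurable. The special Markov property says that, conditionally on $\ee_O$, the $\omega^i$ are the atoms of a Poisson measure with intensity $\int\z_O(\dd z)\,\N_z$. By the exponential formula and the Palm formula, it follows that, for any measurable functional $\Phi$ with values in $[0,1]$ and any measurable set $A$,
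\begin{align}
\label{poisson1}
\N_x\Big(\prod_{i}\Phi(\omega^i)\,\Big|\,\ee_O\Big)&=\exp\Big(-\int\z_O(\dd z)\,\N_z(1-\Phi)\Big),\\
\label{poisson2}
\N_x\Big(\one_{\{\exists i:\,\omega^i\in A\}}\prod_{i}\Phi(\omega^i)\,\Big|\,\ee_O\Big)&\leq \Big(\int\z_O(\dd z)\,\N_z(\Phi\one_A)\Big)\exp\Big(-\int\z_O(\dd z)\,\N_z(1-\Phi)\Big).
\end{align}
Suppose that $O\subset O'$, and that each of the spheres forming $\partial O$ is contained either in $O'$ or in $\partial O'$. Then \eqref{approx} shows that $\z_{O'}$ is the sum of the restriction of $\z_O$ to $\partial O'$ and of the measures $\z_{O'}(\omega^i)$, over the excursions $\omega^i$ that start in $O'$. We refer to this as the additivity of exit measures.

In the last section we also use the spine decomposition. Under the measure $\one_{[0,\sigma]}(s)\,\dd s\,\N_x(\dd\omega)$, the path $W_s$ is distributed as $(\xi_r)_{0\leq r\leq t}$ under $\dd t\,\Pi_x$. Given this path, the snake trajectories that branch off it, on either side, form a Poisson measure with intensity $4\int_0^t\dd r\,\N_{\xi_r}$.

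\subsection{Local times and super-Brownian motion}

Under $\N_x$, the measure $\Theta$ has a density $\LL$ which is continuous on $\R^d\backslash\{x\}$ (see \cite{Sug} and \cite{MP}). In fact $\LL$ is also continuous at $x$, and
\begin{equation}
\label{root}
\LL^x>0,\qquad\N_x\hbox{ a.e.}
\end{equation}
To see this, take $x=0$ and let $S$ be uniform on $[0,\sigma]$. By the invariance of the Brownian tree under uniform re-rooting \cite{Al}, the translate of $\Theta$ by $-\wh W_S$ has the same distribution as $\Theta$. Both claims follow, since $\LL$ is a.e. continuous and positive at $\wh W_S$.

Note that $\RR$ is the closure of the open set $\{\LL>0\}$, and that $\LL$ is multiplied by $r^{4-d}$ under scaling. By comparing occupation measures and using continuity, we see that the excursions outside a domain $O$ satisfy
\begin{equation}
\label{sumL}
\LL^z\geq\sum_{i\in I}\LL^z(\omega^i)\quad\hbox{for every }z\in\R^d,\quad\hbox{with equality if }z\notin\ov O.
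\end{equation}
For the equality, observe that only finitely many excursions come close to $z$, by \eqref{far}. We set
$$\lambda_*=\frac{4-d}{2}.$$
The next formula is known \cite{MP}, and we recall its short proof.

\begin{lemma}
\label{hit}
For $x\neq y$, we have $\N_x(\LL^y>0)=\lambda_*|x-y|^{-2}$.
\end{lemma}

\proof By scaling and rotation invariance, $u(x):=\N_x(\LL^y>0)=c\,|x-y|^{-2}$. Here $c\leq c_0$ by \eqref{far}, and $c>0$ because $\Theta\neq0$. If $O=\ov B(y,r)^c$, then \eqref{sumL} and \eqref{poisson1} give $u(x)=\N_x(1-\exp(-\langle\z_O,u\rangle))$ in $O$. Hence $\Delta u=4u^2$. Since $\Delta|x|^{-2}=4\lambda_*|x|^{-4}$, we get $c=\lambda_*$. \endproof

Let $\mu$ be a finite measure with compact support. Under the probability measure $\P_\mu$, we consider a Poisson collection of snake trajectories with intensity $\N_\mu=\int\mu(\dd x)\,\N_x$. We then write $\LL$ for the sum of their local times and $\RR$ for the closure of the union of their ranges. These are the total local time and the range of super-Brownian motion with branching mechanism $2u^2$ started from $\mu$. Other quadratic branching mechanisms reduce to this one by scaling. By \eqref{far}, $\RR$ is compact, and only finitely many trajectories meet a given compact set disjoint from $\supp\mu$. If $O\supset\supp\mu$, we add up the exit measures, pool the excursions outside $O$, and let $\ee_O$ be generated by all the stopped trajectories. The special Markov property, formulas \eqref{poisson1}, \eqref{poisson2} and \eqref{sumL}, and the additivity of exit measures then hold under $\P_\mu$.

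\section{Exit measures from small balls}
\label{secexit}

Throughout this section, a point $y\in\R^d$ is fixed. For $k\geq0$, we set $r_k=2^{-k}$ and $B_k=\ov B(y,r_k)$. When the snake starts outside $B_k$, we write $\ee_k$ for $\ee_{B_k^c}$ and
$$Z_k=\langle\z_{B_k^c},1\rangle,\qquad Y_k=r_k^{-2}Z_k.$$
The excursions outside the domain $B_k^c$ are called $k$-excursions. They describe what the paths do after hitting $B_k$. We let $R_k$ be the largest distance from $y$ that is reached by a $k$-excursion, with $R_k=0$ if there is none.

Three numerical constants will be used:
$$\lambda=\frac38,\qquad\lambda_1=\lambda+\frac1{100},\qquad\lambda_2=\frac{19}{20}\,\lambda_*.$$
They satisfy $\lambda<\lambda_1<\lambda_2<\lambda_*$. For $\beta>0$ and $z\notin B_k$, put $u_{\beta,k}(z)=\N_z(1-e^{-\beta Y_k})$.

\begin{lemma}
\label{laplace}
If $\beta\leq\lambda_*$, then $u_{\beta,k}(z)\geq\beta|z-y|^{-2}$ for every $z\notin B_k$. Moreover, $u_{\lambda,k}(z)\geq\lambda_1|z-y|^{-2}$ when $|z-y|\geq2r_k$.
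\end{lemma}

\proof By scaling, we may take $y=0$ and $k=0$. By \eqref{pde} and the maximum principle, $u_{\beta,0}$ dominates any smooth function $w\geq0$ on $\{|z|\geq1\}$ that equals $\beta$ on the unit sphere, vanishes at infinity and satisfies $\Delta w\geq4w^2$. The function $w(z)=\beta|z|^{-2}$ has these properties if $\beta\leq\lambda_*$. For $\beta=\lambda$, we can also take $w(z)=(\lambda+\frac1{50})|z|^{-2}-\frac1{50}|z|^{-3}$. Indeed, for $|z|\geq1$,
$$\Delta w(z)=(8-2d)\Big(\lambda+\frac1{50}\Big)|z|^{-4}-\frac{3(5-d)}{50}|z|^{-5}\geq\frac23\,|z|^{-4}\geq4\Big(\lambda+\frac1{50}\Big)^2|z|^{-4}\geq4w(z)^2.$$
It remains to note that $w(z)\geq\lambda_1|z|^{-2}$ for $|z|\geq2$. \endproof

We next show that the weight $e^{-\lambda Y_k}$ makes it harder for the snake to move away from $y$. For $h<k$, let $A_{h,k}$ be the set of snake trajectories having a path that reaches $B_h^c$ without having hit $B_k$.

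\begin{lemma}
\label{escape}
If $r_k<|z-y|\leq r_h/2$, then
$$\N_z\big(e^{-\lambda Y_k}\one_{A_{h,k}}\big)\leq C\,r_h^{-2}\,\Big(\frac{|z-y|}{r_h}\Big)^{5/4}.$$
\end{lemma}

\proof Take $y=0$ and $O=\{z:r_k<|z|<r_h\}$. Let $Z^+$ be the mass that $\z_O$ gives to the outer sphere $S^+$. On $A_{h,k}$, some excursion outside $O$ starts from $S^+$, and so $Z^+>0$ a.e. by the special Markov property. Write $u=u_{\lambda,k}$, and set, for $\beta>0$ and $z\in O$,
$$v(z)=\N_z\big(1-e^{-\lambda Y_k-\beta Z^+}\big),\qquad g(z)=v(z)-u(z)=\N_z\big(e^{-\lambda Y_k}(1-e^{-\beta Z^+})\big).$$
The additivity of exit measures and \eqref{poisson1} show that $v(z)=\N_z(1-\exp(-\langle\z_O,u+\beta\one_{S^+}\rangle))$. Hence $v$ solves $\Delta v=4v^2$ in $O$, and $g$ vanishes on the inner sphere. Lemma \ref{laplace} gives
$$\Delta g=4(v+u)g\geq8ug\geq3|z|^{-2}g.$$
By \eqref{far}, $g\leq4c_0r_h^{-2}$ on the sphere of radius $r_h/2$. On the other hand, $\psi(z)=4c_0r_h^{-2}(2|z|/r_h)^{5/4}$ satisfies
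$$\Delta\psi=\frac54\Big(d-\frac34\Big)|z|^{-2}\psi\leq3|z|^{-2}\psi.$$
The maximum principle yields $g\leq\psi$ on $\{r_k<|z|\leq r_h/2\}$, and we let $\beta\to\infty$. \endproof

We now bring in the local time. Let $e$ be a unit vector. By Lemma \ref{hit} and the continuity of $\LL$, the quantity $\N_e(\min_{\ov B(0,\delta)}\LL>\delta)$ increases to $\lambda_*$ as $\delta\downarrow0$. We fix $\delta\in(0,1/2)$ such that this quantity is at least $\lambda_2$, and we introduce the events
$$\Lambda_n=\Lambda_n(y)=\Big\{\min_{x\in\ov B(y,\delta r_n)}\LL^x\leq\delta\, r_n^{4-d}\Big\}.$$
By \eqref{sumL}, if $\Lambda_n$ holds, then it holds for each excursion outside any given domain. By scaling, $\N_z(\Lambda_n^c)\geq\lambda_2r_n^{-2}$ for $z\in\partial B_n$. We can therefore apply \eqref{poisson1} and \eqref{poisson2} to the $n$-excursions, with $\Phi=\one_{\Lambda_n}$. If the snake starts from $x\notin B_n$ and $h<n$, we get
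\begin{equation}
\label{cond0}
\N_x(\Lambda_n\mid\ee_n)\leq e^{-\lambda_2Y_n},\qquad\N_x\big(\Lambda_n\cap\{R_n>r_h\}\mid\ee_n\big)\leq G_{h,n}\,Z_n\,e^{-\lambda_2Y_n},
\end{equation}
where $G_{h,n}=\N_z(\Lambda_n\cap\{\RR\not\subset B_h\})$ for any $z\in\partial B_n$. The same bounds hold under $\P_\mu$ if $\mu$ is supported outside $B_n$.

\begin{lemma}
\label{progeny}
If $h\leq n-2$, then $G_{h,n}\leq C\,r_n^{-2}\,2^{-13(n-h)/4}$.
\end{lemma}

\proof A path may visit $B_n$ many times before it leaves $B_h$. We view successive visits, separated by exits from $B(y,2r_n)$, as generations, and we show that the weighted generations decrease geometrically. Fix $z\in\partial B_n$ and $z'\in\partial B_{n-1}$, and set $G=G_{h,n}$ and $G'=\N_{z'}(\Lambda_n\cap\{\RR\not\subset B_h\})$. Both numbers are finite by \eqref{far}.

Under $\N_z$, on the event $\Lambda_n\cap\{\RR\not\subset B_h\}$, one of the excursions outside $B(y,2r_n)$ belongs to the same event. The exit measure from this ball has expected mass $1$, so that $G\leq G'$.

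Under $\N_{z'}$, if $\RR\not\subset B_h$, then either $A_{h,n}$ holds or $R_n>r_h$. Since $A_{h,n}\in\ee_n$, \eqref{cond0} gives
$$G'\leq\N_{z'}\big(e^{-\lambda Y_n}\one_{A_{h,n}}\big)+\vartheta\,G,\qquad\hbox{where }\vartheta=\N_{z'}\big(Z_ne^{-\lambda Y_n}\big).$$
The number $\vartheta$ does not depend on $n$, by scaling, and $\vartheta<\N_{z'}(Z_n)\leq1$. Hence $G\leq(1-\vartheta)^{-1}\N_{z'}(e^{-\lambda Y_n}\one_{A_{h,n}})$, and Lemma \ref{escape} completes the proof. \endproof

\rem What matters below is that $13/4>d$. The unweighted bound \eqref{far} only gives the exponent $2$, which would not suffice in either dimension.

\medskip

Given an integer $m\geq2$ and a real $M>0$, we say that the scale $j$ is \emph{good} if
$$Y_j\leq M\qquad\hbox{and}\qquad R_j\leq2^mr_j,$$
and that it is \emph{bad} otherwise. We set $q=25/8$.

\begin{proposition}
\label{badscales}
One can choose $m$ and $M$, depending only on $d$, so that the following holds. If $\supp\mu\cap B_0=\varnothing$ and $0\leq k\leq n$, then
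$$\P_\mu\big(\Lambda_n\cap\{\hbox{all scales }j\hbox{ with }k<j\leq n\hbox{ are bad}\}\,\big|\,\ee_k\big)\leq C\,2^{-q(n-k)}.$$
\end{proposition}

\proof We first record the one-step bounds. For $h<j<j'$, let $A_{h,j,j'}$ be the event that some $j$-excursion belongs to $A_{h,j'}$. This event involves only paths stopped when they hit $B_{j'}$, and so it belongs to $\ee_{j'}$. We apply \eqref{poisson1} and \eqref{poisson2} to the $j$-excursions with $\Phi=e^{-\lambda Y_{j'}}$. Using Lemmas \ref{laplace} and \ref{escape}, we get
$$\E_\mu\big[e^{-\lambda Y_{j'}}\mid\ee_j\big]\leq e^{-\lambda_1Y_j},\qquad\E_\mu\big[e^{-\lambda Y_{j'}}\one_{A_{h,j,j'}}\mid\ee_j\big]\leq C\,2^{-13(j-h)/4}\,Y_j\,e^{-\lambda_1Y_j}.$$
Recall that $\lambda_1-\lambda=1/100$. For a constant $C_1$ that does not depend on $m$ or $M$, set
$$w(m)=e^{-M/100},\qquad w(\ell)=C_1\,2^{-13\ell/4}\quad\hbox{for }\ell>m.$$
If $C_1$ is large enough, the preceding bounds imply that, for $m<\ell\leq j<j'$,
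\begin{equation}
\label{step}
\E_\mu\big[e^{-\lambda Y_{j'}}\one_{\{Y_j>M\}}\mid\ee_j\big]\leq w(m)\,e^{-\lambda Y_j},\qquad
\E_\mu\big[e^{-\lambda Y_{j'}}\one_{A_{j-\ell+1,j,j'}}\mid\ee_j\big]\leq w(\ell)\,e^{-\lambda Y_j}.
\end{equation}
Similarly, \eqref{cond0} and Lemma \ref{progeny} give, for $m<\ell\leq n$,
\begin{equation}
\label{step0}
\P_\mu\big(\Lambda_n\cap\{Y_n>M\}\mid\ee_n\big)\leq w(m)\,e^{-\lambda Y_n},\qquad
\P_\mu\big(\Lambda_n\cap\{R_n>r_{n-\ell+1}\}\mid\ee_n\big)\leq w(\ell)\,e^{-\lambda Y_n}.
\end{equation}
Since $q<13/4$, we can choose first $m$ and then $M$ so that
\begin{equation}
\label{choice}
\sum_{\ell\geq m}w(\ell)\,2^{q\ell}\leq\frac12.
\end{equation}

Suppose now that all scales in $(k,n]$ are bad. We extract a decreasing sequence of scales, starting from $j_0=n$. As long as $j_l>k+m$, we let $j_{l+1}$ be the largest integer $j\in[k,j_l-m]$ such that $R_{j_l}\leq r_j$, and we take $j_{l+1}=k$ if there is no such integer. The construction stops at the first index $\nu$ such that $j_\nu\leq k+m$. For $0\leq l<\nu$, there are two cases.
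\begin{enumerate}
\item[(a)] $j_{l+1}=j_l-m$. Then $j_{l+1}>k$, so that $R_{j_l}\leq2^mr_{j_l}$. As $j_l$ is bad, the event $E_l:=\{Y_{j_l}>M\}$ holds.
\item[(b)] $j_{l+1}<j_l-m$. With $h=j_{l+1}+1$, we then have $R_{j_l}>r_h$. If $l=0$, we set $E_0:=\{R_n>r_h\}$. If $l\geq1$, we know that $R_{j_{l-1}}\leq r_{j_l}<r_h$, because $j_l>k$. Thus a path that reaches $B_h^c$ after hitting $B_{j_l}$ cannot have hit $B_{j_{l-1}}$ before, and the event $E_l:=A_{h,j_l,j_{l-1}}$ holds.
\end{enumerate}
Fix a deterministic value of the sequence $(j_0,\ldots,j_\nu)$, and consider the corresponding events $E_l$. We have $E_l\in\ee_{j_{l-1}}$ for $l\geq1$. We condition on $\ee_{j_0}$ using \eqref{step0}, and then successively on $\ee_{j_1},\ldots,\ee_{j_{\nu-1}}$ using \eqref{step}. This gives
$$\P_\mu(\Lambda_n\cap E_0\cap\cdots\cap E_{\nu-1}\mid\ee_k)\leq\prod_{l=0}^{\nu-1}w(j_l-j_{l+1})\leq2^{qm}\,2^{-q(n-k)}\prod_{l=0}^{\nu-1}\Big(w(j_l-j_{l+1})\,2^{q(j_l-j_{l+1})}\Big).$$
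By \eqref{choice}, the sum of the last product over all possible sequences is at most $\sum_{\nu\geq0}2^{-\nu}=2$. \endproof

The values of $m$ and $M$ are fixed from now on.

\section{The local time inside the range}
\label{seczero}

We first consider a single ball. It is important that the constants in the next statement do not depend on the initial measure.

\begin{theorem}
\label{tail}
There exist $\eta>0$ and $C<\infty$, depending only on $d$, such that, whenever $r>0$ and $\dist(x_0,\supp\mu)\geq3r$, we have for every $\ve>0$,
$$\P_\mu\Big(B(x_0,2r)\subset\RR,\ \min_{x\in\ov B(x_0,r)}\LL^x<\ve\,r^{4-d}\Big)\leq C\,\ve^\eta.$$
\end{theorem}

\proof Scaling only replaces $\mu$ by another finite measure, and so we may assume that $r=1$. We set
$$K=\ov B(x_0,1),\qquad U=B(x_0,2),\qquad\HH=U\backslash\RR.$$
Thus $\HH$ is the union of the holes of the range in $U$. For $y\in K$ and $k\geq1$, we introduce the events
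$$D_k(y)=\big\{\HH\subset\ov B(y,2^mr_k)\big\},\qquad H_k(y)=\big\{B(y,r_k/2)\subset\HH\subset\ov B(y,2^mr_k)\big\}.$$
On $H_k(y)$, there is a hole of size comparable to $r_k$ at $y$, and there are no holes much farther away. We need the following lemma.

\begin{lemma}
\label{surgery}
For every $y\in K$ and $n\geq1$,
$$\P_\mu\big(D_n(y)\cap\Lambda_n(y)\big)\leq C\,2^{-qn}+C\sum_{k=1}^n2^{-q(n-k)}\,\P_\mu(H_k(y)).$$
\end{lemma}

We admit the lemma for the moment. Let $F_n$ be the event that some point $x\in K$ satisfies both $\LL^x\leq\delta r_n^{4-d}$ and $\HH\subset\ov B(x,r_n)$. Put
$$b_n=\P_\mu(F_n),\qquad\pi_k=r_k^{-d}\int_K\P_\mu(H_k(y))\,\dd y.$$
We will establish two inequalities between these sequences, in opposite directions.

Suppose that $F_n$ holds, and let $x$ be as in its definition. Then $D_n(y)\cap\Lambda_n(y)$ holds for every $y\in K\cap\ov B(x,\delta r_n)$, and this set has volume at least $C^{-1}r_n^d$. We integrate the bound of Lemma \ref{surgery} over $y\in K$. Since $q-d\geq1/8$, we obtain, with $\theta=2^{-1/8}$,
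\begin{equation}
\label{ineq1}
b_n\leq C\Big(\theta^n+\sum_{k=1}^n\theta^{n-k}\pi_k\Big).
\end{equation}

Next, if $H_k(y)$ holds, then $y\in\HH$ and $r_k\leq\mathrm{diam}(\HH)\leq2^{m+1}r_k$. In a given configuration, this is possible for at most $m+2$ values of $k$, and for each of them the admissible points $y$ form a set of volume at most $Cr_k^d$. Therefore
$$\sum_{k\geq1}r_k^{-d}\int_K\one_{H_k(y)}\,\dd y\leq C.$$
In particular, $\pi_k\leq C$. Moreover, $H_k(y)\subset F_n$ when $k\geq n+m$, as we see by taking $x=y$, where the local time vanishes. It follows that
\begin{equation}
\label{ineq2}
\sum_{k\geq n+m}\pi_k\leq C\,b_n.
\end{equation}

Let us check that \eqref{ineq1} and \eqref{ineq2} force exponential decay. Let $\alpha\in(1,\theta^{-1/2}]$ and $S_N=\sum_{k=1}^N\alpha^k\pi_k$. We combine the two inequalities, multiply by $\alpha^n$ and sum over $1\leq n\leq N$. For a constant $C_2$ that does not depend on $\alpha$ or $N$, we get
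\begin{equation}
\label{ineq3}
\sum_{n=1}^N\alpha^n\sum_{k\geq n+m}\pi_k\leq C_2\,(1+S_N).
\end{equation}
Fix an integer $J\geq4C_2$, and then take $\alpha$ so close to $1$ that $\alpha^{m+J}\leq2$. If $m+J\leq k\leq N$, the term $\pi_k$ appears in the left-hand side of \eqref{ineq3} for each of the $J$ values $n=k-m-J+1,\ldots,k-m$. Its coefficient is thus at least $J\alpha^{k-m-J}\geq2C_2\,\alpha^k$. Since the $\pi_k$ are bounded, the left-hand side of \eqref{ineq3} is at least $2C_2(S_N-C)$. Hence $S_N\leq C$ for every $N$, and then \eqref{ineq1} gives $b_n\leq C\alpha^{-n}$.

Finally, if $\ve\leq\delta r_n^{4-d}$, the event in the theorem is contained in $F_n$, because $\HH$ is empty on this event. For $\ve$ small, we take the largest such $n$, and the result follows with $\eta=(\log_2\alpha)/(4-d)$. For the other values of $\ve$, it suffices to enlarge $C$. \endproof

\medskip
\noindent{\it Proof of Lemma \ref{surgery}.} We use the notation of Section \ref{secexit} with center $y$. Let $\RR_k$ be the set of points visited by the paths up to their hitting time of $B_k$, and let
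$$T_k=\big\{U\backslash\ov B(y,2^mr_k)\subset\RR_k\big\}\cap\{Y_k\leq M\}.$$
This event belongs to $\ee_k$. Inside $U$, the range is the union of $\RR_k$ and of the ranges of the $k$-excursions, and $\RR_k$ does not meet $B(y,r_k)$. Consequently, if $T_k$ holds and no $k$-excursion meets $B(y,r_k/2)$, then $H_k(y)$ holds. Given $\ee_k$, the number of $k$-excursions that meet $B(y,r_k/2)$ is Poisson, with mean at most $4c_0Y_k$ by \eqref{far}. It follows that
\begin{equation}
\label{cost}
\P_\mu(T_k)\leq e^{4c_0M}\,\P_\mu(H_k(y)).
\end{equation}

Now suppose that $D_n(y)$ holds and that $k\in\{1,\ldots,n\}$ is a good scale. The set $U\backslash\ov B(y,2^mr_k)$ is contained in $\RR$, and it is not visited by the $k$-excursions since $R_k\leq2^mr_k$. It is therefore contained in $\RR_k$, so that $T_k$ holds. We decompose according to the largest good scale in $\{1,\ldots,n\}$, if there is one. With the convention that $T_0$ is the sure event, we get
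$$D_n(y)\cap\Lambda_n(y)\subset\bigcup_{k=0}^n\Big(T_k\cap\Lambda_n(y)\cap\{\hbox{all scales in }(k,n]\hbox{ are bad}\}\Big).$$
The lemma follows from Proposition \ref{badscales} and \eqref{cost}. \hfill$\square$

\medskip

We can now prove the bound announced in the introduction.

\begin{theorem}
\label{main}
There exists $\kappa<\infty$, depending only on $d$, with the following properties.
\begin{enumerate}
\item[\rm(i)] Let $\Gamma$ be a compact set disjoint from $\supp\mu$. Then, $\P_\mu$ a.s., there exists $c>0$ such that $\LL^x\geq c\,\dist(x,\RR^c)^\kappa$ for every $x\in\Gamma$.
\item[\rm(ii)] $\N_0$ a.e., there exists $c>0$ such that $\LL^x\geq c\,\dist(x,\RR^c)^\kappa$ for every $x\in\R^d$.
\end{enumerate}
\end{theorem}

\proof Set $\kappa=4-d+(d+1)/\eta$. For $k$ large, we apply Theorem \ref{tail} with $r=r_k$ and $\ve=r_k^{(d+1)/\eta}$ to each of the $O(r_k^{-d})$ points $x_0\in r_k\Z^d$ such that $\dist(x_0,\Gamma)\leq r_k$. By the Borel--Cantelli lemma, there is a.s. an integer $k_0$ such that, for all $k\geq k_0$ and all these points $x_0$,
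$$B(x_0,2r_k)\subset\RR\quad\Longrightarrow\quad\LL\geq r_k^\kappa\ \hbox{ on }\ov B(x_0,r_k).$$
Let $x\in\Gamma$ be such that $D:=\dist(x,\RR^c)>0$, and let $k$ be the smallest integer $k\geq k_0$ with $3r_k\leq D$. There is a point $x_0\in r_k\Z^d$ within distance $r_k$ of $x$, and then $B(x_0,2r_k)\subset\RR$. Hence $\LL^x\geq r_k^\kappa\geq\min(r_{k_0},D/6)^\kappa$. Since $\RR$ is bounded, this gives (i).

Let $\ve>0$. Under $\P_{\delta_0}$, there is a positive probability that exactly one trajectory $\omega$ leaves $B(0,\ve)$. Given this event, $\omega$ has law $\N_0(\cdot\mid\RR\not\subset B(0,\ve))$, its local time agrees with $\LL$ outside $\ov B(0,\ve)$, and its range is contained in $\RR$. By (i), the bound in (ii) thus holds $\N_0$ a.e. outside any neighborhood of $0$, with a constant depending on this neighborhood. It also holds near $0$, by \eqref{root} and the continuity of $\LL$. \endproof

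\begin{corollary}
\label{coro}
We have $\N_0$ a.e., and also $\P_{\delta_0}$ a.s.,
$$\{x:\LL^x>0\}=\mathrm{int}(\RR),\qquad\partial\{x:\LL^x>0\}=\partial\RR,$$
and $\LL$ has no isolated zero. Under $\P_\mu$, the same statements hold a.s. in $\R^d\backslash\supp\mu$.
\end{corollary}

\proof The set $\{\LL>0\}$ is open and contained in $\RR$, and it contains $\mathrm{int}(\RR)$ by Theorem \ref{main}. The second identity follows since $\RR$ is the closure of $\{\LL>0\}$. Every zero of $\LL$ lies in the closure of the open set $\RR^c$, on which $\LL$ vanishes, and so it is not isolated. Under $\P_\mu$, these arguments apply outside $\supp\mu$. Under $\P_{\delta_0}$, we also know from \eqref{root} that $\LL>0$ on a neighborhood of the origin. \endproof

\section{Multiple points of the boundary}
\label{secmulti}

We return to the process $(V_a)_{a\in\t_\zeta}$ under $\N_0$. A leaf of $\t_\zeta$ is a point that has no descendant other than itself. We set $N_2=2$ and $N_3=5$. With $p$ as in \eqref{defp}, $N_d$ is the largest integer $N$ such that $N(p-2)<d$.

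\begin{theorem}
\label{multi}
$\N_0$ a.e., for every $x\in\partial\RR$, the set $\{a\in\t_\zeta:V_a=x\}$ consists of at most $N_d$ points, all of which are leaves. On an event of positive $\N_0$-measure, this set has exactly $N_d$ points for some $x\in\partial\RR$.
\end{theorem}

\proof By Corollary \ref{coro}, $\partial\RR=\{x\in\RR:\LL^x=0\}$, and this set does not contain $0$. We proceed in three steps.

\smallskip
\noindent{\it Step 1. Only leaves are mapped to $\partial\RR$.} Let $K$ be a closed ball not containing $0$, and let $h\geq0$. Consider the event that there exist $a\in\t_\zeta$ and a descendant $b$ of $a$ such that $V_a\in K$, $\LL^{V_a}=0$ and $|V_b-V_a|>2r_h$. For $n$ large, we cover $K$ by $O(r_n^{-d})$ balls $\ov B(y,\delta r_n)$ with $y\in K$. On our event, $\Lambda_n(y)\cap\{R_n>r_h\}$ holds for one of these centers $y$. By \eqref{cond0} and Lemma \ref{progeny},
$$\N_0\big(\Lambda_n(y)\cap\{R_n>r_h\}\big)\leq C\,2^{-13(n-h)/4}\,\N_0\big(Y_ne^{-\lambda_2Y_n}\big)\leq C\,2^{-13(n-h)/4}\,\N_0(Z_n>0).$$
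The last factor is bounded uniformly in $y\in K$ and in large $n$, by \eqref{far}. Since $13/4>d$, our event is negligible. Now, if $a$ is not a leaf, its descendants are coded by a set of times that contains a nontrivial interval. As $\Theta$ has no atoms, one of these descendants $b$ satisfies $V_b\neq V_a$. We conclude by letting $K$ and $h$ vary in countable families.

\smallskip
\noindent{\it Step 2. The upper bound.} Let $p'$ be the positive solution of $p'(p'+2-d)=8\lambda_2$. If $d=2$, then $8\lambda_2=7.6$ and $p'>8/3$. If $d=3$, then $8\lambda_2=3.8$ and $p'>5/2$. In both cases,
\begin{equation}
\label{pprime}
(N_d+1)(p'-2)>d.
\end{equation}
For $\beta>\lambda_2$, the function $g=u_{\beta,n}-u_{\lambda_2,n}\geq0$ satisfies $\Delta g\geq8\lambda_2|z-y|^{-2}g$ outside $B_n$, by \eqref{pde} and Lemma \ref{laplace}. It is at most $c_0(|z-y|-r_n)^{-2}$, by \eqref{far}. The function $|z-y|^{-p'}$ satisfies the corresponding differential equality. We apply the maximum principle outside $B_{n-1}$ and let $\beta\to\infty$. Together with \eqref{cond0}, this gives, for $|z-y|\geq2r_n$,
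\begin{equation}
\label{inward}
\N_z\big(\Lambda_n(y)\cap\{Z_n>0\}\big)\leq\N_z\big(e^{-\lambda_2Y_n}\one_{\{Z_n>0\}}\big)\leq C\,r_n^{p'-2}\,|z-y|^{-p'}.
\end{equation}

Suppose that a point $x\in\partial\RR$ has $N_d+1$ distinct preimages. They are leaves, by Step 1. The points of the tree that are ancestors of at least two of them form a compact set which contains the root and no leaf. Its image under $V$ avoids $x$, again by Step 1. We can thus find a ball $\ov B(x_0,2r)$, with rational center and radius, that avoids this image and is such that $x\in B(x_0,r)$. The $N_d+1$ preimages then belong to distinct excursions outside $O=\ov B(x_0,2r)^c$. Each of these excursions visits $x$, and has zero local time at $x$ by \eqref{sumL}.

Fix $x_0$ and $r$, and cover $\ov B(x_0,r)$ by $O(r_n^{-d})$ balls $\ov B(y,\delta r_n)$ with $y\in\ov B(x_0,r)$. A trajectory that visits the interior of $B_n$ has an $n$-excursion, and so a.e. satisfies $Z_n>0$. In the situation just described, there is therefore a center $y$ for which $N_d+1$ distinct excursions outside $O$ belong to $\Lambda_n(y)\cap\{Z_n>0\}$. By the special Markov property and \eqref{inward}, the conditional probability of this event given $\ee_O$ is at most
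$$C_r\,r_n^{-d}\,\big(\langle\z_O,1\rangle\,r_n^{p'-2}\big)^{N_d+1},$$
where $C_r$ depends on $r$ but not on $n$. This tends to $0$ by \eqref{pprime}, and the first assertion follows.

\smallskip
\noindent{\it Step 3. The bound is attained.} We use a second moment argument, as in the lower bounds of \cite{MP}. For $y\in\R^d$ and $f\geq0$, set
$$\mathcal{G}_yf(x)=\Pi_x\Big[\int_0^\infty\dd t\,f(\xi_t)\,\exp\Big(-4\lambda_*\int_0^t|\xi_s-y|^{-2}\,\dd s\Big)\Big].$$
A Brownian path a.s. avoids $y$, so that only finitely many of the trajectories branching off the spine come close to $y$, and $\LL^y$ is the sum of their local times. The spine decomposition and Lemma \ref{hit} thus give, for $x\neq y$,
$$\N_x\big(\langle\Theta,f\rangle\,\one_{\{\LL^y=0\}}\big)=\mathcal{G}_yf(x).$$
Put $\gamma=p+2-d$, so that $\gamma p=8\lambda_*$. The radial solutions of $\frac12\Delta v=4\lambda_*|x|^{-2}v$ are spanned by $|x|^\gamma$ and $|x|^{-p}$. If $f(x)=\varphi(|x-y|)$, the classical formula for the Green function of a one-dimensional diffusion with killing \cite[Chapter II]{BS} yields
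\begin{align}
\mathcal{G}_yf(x)&=\frac{2}{\gamma+p}\int_0^\infty(|x-y|\wedge s)^\gamma\,(|x-y|\vee s)^{-p}\,\varphi(s)\,s^{d-1}\,\dd s\nonumber\\
\label{green}
&\leq\frac{2}{\gamma+p}\,|x-y|^{-p}\int_0^\infty s^{p+1}\varphi(s)\,\dd s,
\end{align}
with equality when $\varphi$ vanishes on $(|x-y|,\infty)$. For $r\in(0,1]$, let
$$f_{y,r}=r^{-p-2}\,\one_{\ov B(y,r)},\qquad X_{y,r}=\langle\Theta,f_{y,r}\rangle\,\one_{\{\LL^y=0\}}.$$
For a constant $c_1>0$, we then have $\N_x(X_{y,r})=\mathcal{G}_yf_{y,r}(x)\leq c_1|x-y|^{-p}$, with equality if $|x-y|\geq r$.

Let $y\neq y'$, and define $\mathcal{G}$ in the same way as $\mathcal{G}_y$, but with killing rate $4\N_z(\LL^y+\LL^{y'}>0)$ at the point $z$. This rate dominates those used for $\mathcal{G}_y$ and $\mathcal{G}_{y'}$. We apply the spine decomposition to the factor $\langle\Theta,f_{y,r}\rangle$, and the Palm formula to $\langle\Theta,f_{y',r}\rangle$, which is a sum over the trajectories branching off the spine. With the Markov property of $\xi$ at the branching time, this gives
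$$\N_x(X_{y,r}X_{y',r})=4\,\mathcal{G}\big(\mathcal{G}f_{y,r}\cdot\mathcal{G}f_{y',r}\big)(x).$$
Set $\varphi(s)=s^{-p}(s\vee|y-y'|)^{-p}$. By distinguishing which of $y$ and $y'$ is closer to $z$, we get
$$\mathcal{G}f_{y,r}(z)\,\mathcal{G}f_{y',r}(z)\leq c_1^2\,|z-y|^{-p}|z-y'|^{-p}\leq C\big(\varphi(|z-y|)+\varphi(|z-y'|)\big).$$
Since $p>2$, we have $\int_0^\infty s^{p+1}\varphi(s)\,\dd s=C|y-y'|^{2-p}$. Hence \eqref{green} implies
\begin{equation}
\label{second}
\N_x(X_{y,r}X_{y',r})\leq C\big(|x-y|^{-p}+|x-y'|^{-p}\big)\,|y-y'|^{2-p}.
\end{equation}

Let $\mu$ be a nonzero finite measure on the unit sphere, let $K=\ov B(x_0,1)$ with $|x_0|=4$, and write $N=N_d$. Under $\N_\mu^{\otimes N}$, consider
$$I_r=\int_K\dd y\,\prod_{j=1}^NX_{y,r}(\omega_j).$$
The first moment of $I_r$ is positive and does not depend on $r$. Its second moment is bounded uniformly in $r$, by \eqref{second} and the inequality $N(p-2)<d$. By the Cauchy--Schwarz inequality, $\N_\mu^{\otimes N}(I_r>0)$ is bounded away from $0$. On $\{I_r>0\}$, there is a point $y\in K$ such that $\LL^y(\omega_j)=0$ and $\dist(y,\RR(\omega_j))\leq r$ for all $j$. The events that such a point exists have finite measure and decrease as $r\downarrow0$. By compactness, the event
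$$A=\big\{\exists y\in K:\ y\in\RR(\omega_j)\hbox{ and }\LL^y(\omega_j)=0\hbox{ for }1\leq j\leq N\big\}$$
has positive measure under $\N_\mu^{\otimes N}$.

Finally, we apply the special Markov property under $\N_0$ to the unit ball $O$, on the event $\{\z_O\neq0\}$, which has positive measure. We take $\mu=\z_O$ in the preceding discussion. With positive conditional probability, exactly $N$ excursions outside $O$ meet $K$, and they form an $N$-tuple in $A$. The corresponding point $y$ has at least $N$ preimages, and $\LL^y=0$ by \eqref{sumL}. Corollary \ref{coro} shows that $y\in\partial\RR$, which completes the proof. \endproof

\noindent{\bf Comparison with the planar Brownian frontier.} The outer boundary of a planar Brownian path contains double points but no triple points \cite{BW}. Theorem \ref{multi} is an analog of this fact for the tree-indexed process. Its last assertion relies on Corollary \ref{coro} in an essential way. Indeed, Step 3 produces several parts of the tree whose images share a point where all their local times vanish. The holes of one image could a priori be filled by the other images throughout a neighborhood of this point, which would then be an interior point of the range. Theorem \ref{main} shows that this never happens.

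\end{document}
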